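# Parallel Market Makers without Regularity, and the Fees They Admit

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhaskara, Frongillo, Lindgren, and Papireddygari model liquidity provisioning in prediction markets as running market makers in parallel. They prove that five interpretations of this idea are equivalent when every provider is smooth and one has infinite liquidity at the boundary of the price space. We remove both hypotheses, obtain a canonical split of every Pareto-optimal trade, and show that routing small orders to the best quote reaches the same trades with no arbitrage step. We then sharpen their impossibility theorem for fees. For twice differentiable providers, we characterize all fees that satisfy their axioms, allowing arbitrary dependence on liquidity. With three or more securities, no such fee resists trade splitting, even up to a constant factor. When the liquidity matrix has condition number at most $\kappa$, the best factor achievable by a fee of bounded rate is exactly $(\kappa+1)/(2\sqrt\kappa)$.

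## 1 Introduction

An automated market maker can outsource its risk to liquidity providers (LPs), who deposit assets in return for fees. Bhaskara et al. [2023], henceforth BFLP, give a general protocol of this kind for prediction markets. Each LP submits a cost function, and traders interact with all LPs in parallel. Their Theorem 1 justifies the protocol by showing that five descriptions of parallel trading agree.

That theorem assumes that all generating functions are smooth and that one is a pseudobarrier, meaning that its gradient blows up at the boundary of the simplex. The first assumption excludes limit orders. The second excludes markets whose liquidity can run out. BFLP suggest that the second could be removed, and leave this open.

Their Theorem 2 says that, with three or more securities, four natural axioms cannot hold for a fee that depends only on trades and liabilities. They observe that a liquidity-dependent fee can satisfy all four. However, their example can exceed the trader's largest possible profit, and it can be avoided by slicing a trade. They ask for better fees of this kind.

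### 1.1 Contributions

We first prove the equivalence for all LPs that make a finite deposit, from any starting state (Theorem 1). Prices alone cannot index the Pareto-optimal trades in this generality. We therefore extend scoring rules to reports that carry tie-breaking information, in a way that remains additive across LPs (§3). This yields a split of each trade that is unaffected when LPs merge. We also add a sixth interpretation, in which the trader only buys from the cheapest LP and has no arbitrage step (§4).

We then characterize the fees that satisfy BFLP's four axioms (Theorem 2). One of them also satisfies their profitability axiom and is unaffected by slicing along the line of price movement (Proposition 2). No fee resists general splitting, however, even if budget balance and resistance to splitting are both required only up to constants (Theorem 3). BFLP's impossibility theorem is a special case. Finally, we determine exactly how much splitting must save the trader, in terms of the condition number of the market (Theorem 4).

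### 1.2 Related work

We use the scoring rule markets of Hanson [2003] and the cost function duality of Abernethy et al. [2013]. Aggregation by infimal convolution or Minkowski sum is standard [Barrieu and El Karoui, 2005; Angeris et al., 2023], and we claim no novelty for that step. Cotton [2026] gives a routing formula for parallel market makers who trade a scalar security and set their own fees.

Our reports combine two known ideas. The first is that Pareto optima of a convex set arise by maximizing linear functions in sequence [Che et al., 2020]; see Waggoner [2021] for a related treatment of scoring rules at the boundary. The second is Gaussian smoothing of a maximizer [Abernethy et al., 2014; Berthet et al., 2020], which generalizes the Steiner point [Schneider, 2014]. Our analysis of routing follows the pattern of Frank–Wolfe convergence proofs.

Fees that resist splitting are studied for two assets by Bichuch and Feinstein [2022] and Voronin et al. [2026]. Feinstein et al. [2026] construct one for a multi-asset geometric mean pool. Their LPs all hold shares of a single invariant, whereas ours choose different shapes of liquidity.

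Theorem 2 is related to representations of functionals that are nonnegative on convex functions [Lions, 1998; Carlier and Lachand-Robert, 2008]. The upper bound in Theorem 4 rests on Kantorovich's inequality. The lower-bound construction was guided by the interpolation conditions of Taylor et al. [2017].

## 2 Background

### 2.1 Notation and convex analysis

Let $\Delta$ be the probability simplex in $\mathbb R^n$, let $\Delta^\circ$ be its relative interior, and let $\mathbf 1$ be the all-ones vector. Vector inequalities $\succeq$ are coordinatewise, $\|\cdot\|$ is the Euclidean norm, and $\operatorname{osc}(x)=\max_jx_j-\min_jx_j$. Gradients and Hessians of functions on $\Delta$ are taken in the tangent space $T=\mathbf 1^\perp$. We write $\operatorname{ri}$ for relative interior, and [R] for Rockafellar [1970].

### 2.2 Cost functions and scoring rules

A *generating function* is any continuous convex $G:\Delta\to\mathbb R_{\le0}$. Its *cost function* is
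$$C(q)=\max_{p\in\Delta}\ \langle p,q\rangle-G(p).$$
At liability $q$, a bundle $v$ costs $C(q+v)-C(q)$. Since $\mathbf 1$ is cash, $C(q+c\mathbf 1)=C(q)+c$. Also $C(q)\ge\max_jq_j$.

These are exactly the convex, monotone, $\mathbf 1$-invariant cost functions that meet BFLP's no-liability condition $\{C=0\}\subseteq\mathbb R^n_{\le0}$. Indeed, the conjugate of such a function is closed, has domain $\Delta$, and is nonpositive there, so it is continuous on $\Delta$ [R, Theorem 10.2]. Thus every LP with a finite deposit is covered.

If $G$ is differentiable at $p\in\Delta^\circ$, its *scoring rule* at $p$ is the vector
$$S_G(p)=\nabla G(p)+\big(G(p)-\langle\nabla G(p),p\rangle\big)\mathbf 1 .$$

### 2.3 Technical definitions

Let $A_G=\{q:C(q)\le0\}$. This set is closed, convex, downward closed, and contained in $\mathbb R^n_{\le0}$. It satisfies $\sup_{q\in A_G}\langle p,q\rangle=G(p)$ for $p\in\Delta$.

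Let $P_G$ be the set of $\succeq$-maximal points of $A_G$. Then $C=0$ on $P_G$. By compactness, every point of $A_G$ lies below a point of $P_G$.

Throughout, LPs $1,\dots,k$ have generating functions $G_i$ and cost functions $C_i$. We write $G=\sum_iG_i$, with cost function $C$. The conjugate of a sum of convex functions with a common domain is their infimal convolution, and the infimum is attained [R, Theorem 16.4]. Hence
$$C(q)=\min\Big\{\sum_iC_i(z^i):\sum_iz^i=q\Big\},\qquad A_G=\sum_iA_{G_i}. \tag{1}$$
The second identity follows from the first by moving cash among the $z^i$.

A *state* is a tuple $(q^i)$ with $C_i(q^i)=0$ for all $i$, and we write $q=\sum_iq^i$. The state is *coherent* if some $p\in\Delta$ lies in every $\partial C_i(q^i)$.

## 3 Scoring rules for arbitrary liquidity

### 3.1 Prices are not enough

A partly filled limit order already gives many liabilities at one price. A similar problem occurs at the boundary, even when $G$ is smooth in $\Delta^\circ$. BFLP propose choosing the most favorable subgradient at each boundary price, but there may be no such subgradient.

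For example, take
$$G(p)=\|p\|+\|(p_1,p_2)\|-2p_1-2p_2-p_3 .$$
Then $A_G$ is the downward closure of the unit ball plus the horizontal unit disc, shifted by $-(2,2,1)$. The points $(\cos t-2,\ \sin t-2,\ 0)$ for $0\le t\le\pi/2$ are all maximal. Each uses the top point of the ball, so its only supporting price is $(0,0,1)$. A proper scoring rule on prices can reach at most one of them.

### 3.2 Refined reports

**Definition 1.** A *report* is a tuple $\omega=(u_1,\dots,u_J;\theta)$, where $1\le J\le n$, the vector $u_1\in\Delta$ is a price, and $u_2,\dots,u_J,\theta\in\mathbb R^n$. Put
$$X^0=A_G,\qquad X^j=\operatorname*{arg\,max}_{x\in X^{j-1}}\langle u_j,x\rangle,\qquad X_G(\omega)=X^J.$$
The report is *admissible* for $G$ if $X_G(\omega)$ is nonempty and bounded. Its score is then
$$S_G(\omega)=\mathbb E\Big[\operatorname*{arg\,max}_{x\in X_G(\omega)}\langle\theta+Z,x\rangle\Big],$$
where $Z$ is a standard Gaussian vector. The maximizer is almost surely unique.

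The rule is proper, since $\langle u_1,S_G(\omega)\rangle=G(u_1)$. If $G$ is differentiable at $u_1\in\Delta^\circ$, then $X^1=\{S_G(u_1)\}$, and the rest of the report is irrelevant.

**Proposition 1.** Let $G=\sum_iG_i$.

(a) A report is admissible for $G$ if and only if it is admissible for every $G_i$. In that case $S_G(\omega)=\sum_iS_{G_i}(\omega)$.

(b) The range of $S_G$ is exactly $P_G$.

(c) If $S_G(\omega)=S_G(\omega')$, then $S_{G_i}(\omega)=S_{G_i}(\omega')$ for every $i$.

The proof is in Appendix A.1.

## 4 Equivalence of interpretations

### 4.1 Six interpretations of parallel market making

Fix a state $(q^i)$. Trades are net of cash and are oriented toward the trader. The first five interpretations are those of BFLP, with reports in place of prices.

1. **Separate cost functions.** The trader chooses $r^i$ with $C_i(q^i+r^i)=0$ for each $i$, and receives $\sum_ir^i$.
2. **Infimal convolution.** The trader chooses $r$ with $C(q+r)=0$. At a coherent state this is the usual condition $C(q+r)=C(q)$.
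3. **Separate scoring rules.** The trader gives each LP an admissible report $\omega^i$, and receives $\sum_i(S_{G_i}(\omega^i)-q^i)$.
4. **One scoring rule.** The trader gives one admissible report $\omega$, and receives $S_G(\omega)-q$.
5. **Continuous trading with arbitrage.** The trader buys a bundle continuously at the lowest marginal price, and then makes the most profitable arbitrage among the LPs.
6. **Best-quote routing.** The trader submits a sequence of nonnegative bundles. Each goes whole to an LP quoting the lowest cost, with ties broken arbitrarily. The available trades are the limits of the resulting net trades as the largest bundle size tends to zero.

### 4.2 Equivalence of the interpretations

A trade is *Pareto optimal* in an interpretation if it is $\succeq$-maximal among the trades available there.

**Theorem 1.** Let $G_1,\dots,G_k$ be arbitrary generating functions, and let $(q^i)$ be any state.

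(a) In all six interpretations, the set of Pareto-optimal trades is $P_G-q$. The state after such a trade is coherent.

(b) Every Pareto-optimal trade $r$ has a canonical split $r^i=S_{G_i}(\omega)-q^i$, where $\omega$ is any report with $S_G(\omega)=q+r$. If some LPs merge by adding their generating functions and liabilities, the merged LP gets the sum of their shares, and no other share changes.

(c) In interpretation 6, every Pareto-optimal trade can be reached within error $O(\varepsilon)$, using $O(\varepsilon^{-1}\log\varepsilon^{-1})$ bundles of size $O(\varepsilon)$. The constants depend on the market and the trade.

The proof is in Appendix A.2. Under BFLP's hypotheses, boundary prices are inadmissible and reports reduce to interior prices, so we recover their Theorem 1.

The trader in interpretation 6 must be allowed to vary the direction of the bundles. To see this, let $q^1=q^2=-\mathbf 1$. Let LP 1 offer any fraction of the trade $(1,-1,0)$, and let LP 2 offer any fraction of $(0,1,-1)$. Together they offer $r=(1,0,-1)$ at no cost. Yet for $a\ge0$, the bundle $ar$ costs at least $a/2$ from LP 1 and at least $a$ from LP 2. So a stream of purchases in the fixed direction $r$ costs at least $1/2$.

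## 5 The design of trading fees

### 5.1 All fees that satisfy the axioms

In this section, generating functions are twice continuously differentiable on $\Delta^\circ$, so that BFLP's liquidity matrix $\nabla^2G$ exists. This restriction only strengthens impossibility results.

A move between prices $p,\hat p\in\Delta^\circ$ has
$$v=\hat p-p,\qquad q=S_G(p),\qquad r=S_G(\hat p)-S_G(p).$$
A *fee rule* charges the trader $F(G,p,\hat p)$ and pays LP $i$ the amount $f(G_i,p,\hat p)$. Both functions may depend on the entire generating function, and no continuity is assumed.

This form builds in BFLP's axioms of trader simplicity and LP decomposability. The trader's fee depends only on the aggregate, and each LP's fee depends only on its own position. We also use the following axioms.

**Axiom 1 (Budget balance, $\alpha$-BB).** For every profile of LPs and every move,
$$\sum_if(G_i,p,\hat p)\le F(G,p,\hat p)\le\alpha\sum_if(G_i,p,\hat p).$$
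We write BB when $\alpha=1$.

**Axiom 2 (Nonnegativity, NN).** We have $f(G,p,\hat p)\ge0$, with equality exactly when $r=0$.

**Axiom 3 (Profitability, PF).** We have $F(G,p,\hat p)\le\sum_j\max\{r_j,0\}$.

BB, NN, and PF are from BFLP.

**Theorem 2.** A fee rule satisfies BB and NN if and only if $F=f$ and, for each $p\ne\hat p$, there is a finite Borel measure $\mu_{p,\hat p}$ with support $[0,1]$ such that
$$f(G,p,\hat p)=\int_0^1v^\top\nabla^2G(p+tv)\,v\ d\mu_{p,\hat p}(t), \tag{2}$$
with zero fee when $p=\hat p$. Such a rule is a function of $(q,r,p,\hat p)$ alone if and only if
$$f=a(p,\hat p)\,\langle\hat p,r\rangle-b(p,\hat p)\,\langle p,r\rangle,\qquad a,b\ge0,\quad a+b>0. \tag{3}$$

So a fee can depend only on the liquidity along the straight segment between the two prices, in the direction of that segment. The proof is in Appendix B.1.

BFLP's example is $a=b=1$. A different choice removes its two defects, as long as slices stay on the segment.

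**Proposition 2.** Let $p^+$ be the point where the ray from $p$ through $\hat p$ leaves $\Delta$, and let $0<\beta\le1$. The rule $F=f=\beta\langle p^+,r\rangle$ satisfies BB, NN, and PF. The total fee does not change when a move is cut into consecutive steps along $[p,\hat p]$.

*Proof.* We have $p^+=(1+s)\hat p-sp$ for some $s>0$, so the rule has the form (3). PF holds because $\langle p^+,r\rangle\le\max_jr_j$. Consecutive steps share the same $p^+$, and their trades sum to $r$. ∎

### 5.2 No fee resists splitting when $n\ge3$

A trader need not stay on the segment, since every price path with the same endpoints gives the same net trade.

**Definition 2.** A rule is *$K$-split-proof* on the market $G$ if, for all $p_0,\dots,p_N\in\Delta^\circ$,
$$F(G,p_0,p_N)\le K\sum_{j=1}^NF(G,p_{j-1},p_j).$$

For $n=2$, the fee of Proposition 2 equals $\beta\max\{r_1,r_2\}$. It depends only on $r$ and is subadditive, so it is 1-split-proof. With more securities, no fee has either property.

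**Theorem 3.** Let $n\ge3$ and $\alpha,K\ge1$. No fee rule satisfies $\alpha$-BB and NN together with either of the following:

(i) the LP fee $f$ is a function of $(q,r)$ alone;

(ii) the rule is $K$-split-proof on every market whose liquidity matrix is everywhere positive definite.

Part (i) with $\alpha=1$ gives BFLP's Theorem 2. Part (ii) shows that dependence on liquidity cannot produce a fee that resists splitting. The proof, in Appendix B.2, uses only quadratic LPs.

### 5.3 The best possible fee

The markets that defeat a fee have much more liquidity in one direction than in another. Call $G$ *$\kappa$-conditioned* if, at each price, $\nabla^2G$ is positive definite on $T$ and its largest eigenvalue is at most $\kappa$ times its smallest.

A rule has *bounded rate* if $F\le L\|r\|$ for some constant $L$. This is weaker than PF.

**Theorem 4.** Let $n\ge3$, $\kappa\ge1$, and
$$K^*(\kappa)=\frac{\kappa+1}{2\sqrt\kappa}.$$
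For $\beta>0$, the rule
$$F=f=\beta\,\frac{\langle r,\hat p-p\rangle}{\|\hat p-p\|}$$
satisfies BB and NN, has bounded rate, and is $K^*(\kappa)$-split-proof on every $\kappa$-conditioned market. No rule with BB, NN, and bounded rate is $K$-split-proof on all $\kappa$-conditioned markets for any $K<K^*(\kappa)$.

One rule is therefore optimal for all $\kappa$ at once, and the bound does not depend on $n$. For the lower bound, we build a market with a thin zigzag path on which liquidity in the direction of travel is low. See Appendix B.3.

## 6 Discussion and open directions

The equivalence of parallel market makers needs nothing beyond convexity and finite deposits. Fees are much more constrained. With three or more securities, a protocol that allows arbitrary shapes of liquidity must give up trader simplicity, LP decomposability, approximate budget balance, nonnegativity, or resistance to splitting.

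Some questions remain. Theorem 2 does not describe fees for limit orders, which can trade without moving the price. The constant in Theorem 4 is proved under exact budget balance and bounded rate. We do not know the best constant if either is relaxed, or if bounded rate is strengthened to PF. Finally, the routing strategy in Theorem 1(c) uses the LPs' states, and it would be useful to have one that sees only quotes.

## A Proofs from Sections 3 and 4

### A.1 Proof of Proposition 1

**Lemma 1.** Let $X$ be nonempty, compact, and convex, and put $s_X(\theta)=\mathbb E\operatorname{arg\,max}_{x\in X}\langle\theta+Z,x\rangle$. Then $s_X$ maps $\mathbb R^n$ onto $\operatorname{ri}X$. Moreover, $s_X(\theta)=s_X(\theta')$ if and only if $\theta-\theta'\perp X-X$.

*Proof.* Only the projection of $\theta+Z$ onto the span of $X-X$ matters. After translating $X$ and working in that span, we may assume that $X$ has interior.

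Let $h$ be the support function of $X$, and put $\psi(\theta)=\mathbb Eh(\theta+Z)$. The function $h$ is Lipschitz, and almost everywhere its gradient is the unique maximizer. Thus $\nabla\psi=s_X$.

Suppose $\psi$ were affine on a segment with direction $d\ne0$. Then $h$ would be affine on almost every translate of that segment, and hence on every translate. This gives $h(d)+h(-d)=0$, which is impossible. So $\psi$ is strictly convex and $s_X$ is injective.

For $d\ne0$, strict convexity gives $\langle s_X(\theta),d\rangle<\langle s_X(\theta+d),d\rangle\le h(d)$. Hence $s_X(\theta)$ is interior to $X$. Conversely, let $x$ be interior. Jensen's inequality gives $\psi\ge h$, so $\psi-\langle x,\cdot\rangle$ is coercive. At its minimizer, $s_X=x$. ∎

*Proof of Proposition 1.* (a) A sum of points maximizes a linear function over a Minkowski sum exactly when each summand maximizes it over its own set. Starting from (1), induction on $j$ shows that, for $x^i\in A_{G_i}$,
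$$\sum_ix^i\in X_G(\omega)\iff x^i\in X_{G_i}(\omega)\ \text{ for all }i. \tag{4}$$
Hence $X_G(\omega)=\sum_iX_{G_i}(\omega)$, which proves the claim about admissibility. The maximizers of $\langle\theta+Z,\cdot\rangle$ also add, and we take expectations.

(b) Let $\omega$ be admissible. Then $X=X_G(\omega)$ is a face of $A_G$, and it contains $x=S_G(\omega)$. Suppose $x+d\in A_G$ for some nonzero $d\succeq0$. For each $t>0$, the point $x$ lies strictly between $x+d$ and $x-td\in A_G$. Since $X$ is a face, it contains every $x-td$, contradicting boundedness. So $x\in P_G$.

Conversely, let $x\in P_G$. It is a boundary point of the downward closed set $A_G$, so it is supported by some $u_1\in\Delta$. As long as $x\notin\operatorname{ri}X^j$, choose a linear function $u_{j+1}$ that is nonconstant on $X^j$ and maximized at $x$ [R, Theorem 11.6]. The dimension drops at each step, so we reach $x\in\operatorname{ri}X^J$ with $J\le n$.

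If the closed convex set $X^J\subseteq\mathbb R^n_{\le0}$ were unbounded, it would contain a ray with direction $-d$, for some nonzero $d\succeq0$. Then $x+\varepsilon d\in X^J$ for small $\varepsilon>0$, contradicting maximality. So $X^J$ is compact, and Lemma 1 supplies $\theta$ with $s_{X^J}(\theta)=x$.

(c) By Lemma 1, the faces $X_G(\omega)$ and $X_G(\omega')$ share a relative interior point, so they are equal [R, Corollary 18.1.2]. Call this face $X$. By (4), $X_{G_i}(\omega)$ is the set of $i$th summands in decompositions of points of $X$. It therefore equals $X_{G_i}(\omega')$; call it $X_i$.

Lemma 1 gives $\theta-\theta'\perp X-X$. Since $X_i-X_i\subseteq X-X$, it also gives $s_{X_i}(\theta)=s_{X_i}(\theta')$. ∎

### A.2 Proof of Theorem 1

We first observe that if $x\in P_G$ and $x=\sum_ix^i$ with $x^i\in A_{G_i}$, then each $x^i\in P_{G_i}$. In particular, $C_i(x^i)=0$. Such a decomposition exists by (1).

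*Part (c).* Fix $x\in P_G$, a decomposition $(x^i)$, and $0<\varepsilon\le1/(2kn)$. Let $z^i_t$ be $q^i$ plus all bundles bought from LP $i$ before round $t$. The total paid so far is $\Phi_t=\sum_iC_i(z_t^i)$, and $\Phi_0=0$.

In round $t$, set $d^i=x^i-z^i_t$ for every $i$, and submit the bundles $\varepsilon d^1,\dots,\varepsilon d^k$ in turn. Adding a multiple of $\mathbf 1$ to a bundle changes neither its routing nor the net trade. So the bundles actually submitted can be made nonnegative, with largest coordinate $\varepsilon\operatorname{osc}(d^i)$. Put $D_t=\sum_i\operatorname{osc}(d^i)$.

When $\varepsilon d^i$ is submitted, LP $i$ is at some $y$ with $\operatorname{osc}(y-z^i_t)\le\varepsilon D_t$. The price paid is at most LP $i$'s quote, which satisfies
$$C_i(y+\varepsilon d^i)-C_i(y)\le\varepsilon\big[C_i(y+d^i)-C_i(y)\big]\le\varepsilon\big[C_i(x^i)-C_i(z^i_t)+\varepsilon D_t\big].$$
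The first step is convexity. The second uses $\min_jw_j\le C_i(z+w)-C_i(z)\le\max_jw_j$, with $w=y-z_t^i$. Summing over $i$ gives
$$\Phi_{t+1}\le(1-\varepsilon)\Phi_t+k\varepsilon^2D_t.$$

However the bundles are routed, $z_t:=\sum_iz^i_t=x+(1-\varepsilon)^t(q-x)$. For every $z$,
$$\operatorname{osc}(z)\le n\max_jz_j-\langle\mathbf 1,z\rangle\le nC_i(z)-\langle\mathbf 1,z\rangle.$$
Hence $D_t\le n\Phi_t+b$, where $b=\sum_i\operatorname{osc}(x^i)+\|q\|_1+\|x\|_1$. Induction now gives $\Phi_t\le2kb\varepsilon$, and so $D_t\le2b$.

In the other direction, $\Phi_t\ge C(z_t)\ge-(1-\varepsilon)^t\|q-x\|_\infty$. After $t=\lceil\varepsilon^{-1}\log\varepsilon^{-1}\rceil$ rounds, the net trade $z_t-q-\Phi_t\mathbf 1$ is therefore within $O(\varepsilon)$ of $x-q$.

*Part (a).* For each interpretation, let $Y$ be the set of attainable liabilities $q+r$. It suffices to show that $P_G\subseteq Y\subseteq A_G$, because the maximal points of any such $Y$ are exactly $P_G$.

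- In 1, the inclusions follow from (1) and the opening observation.
- In 2, $Y=\{C=0\}$.
- In 3 and 4, Proposition 1 gives $Y=\sum_iP_{G_i}$ and $Y=P_G$, respectively.
- In 5, after buying $v$ and making the best arbitrage, the trader has paid $C(q+v)$ in total, by (1). So $Y=\{C=0\}$.
- In 6, every finite sequence ends in the closed set $A_G$, and part (c) gives $P_G\subseteq Y$.

A Pareto-optimal trade thus leaves the LPs at points $x^i\in A_{G_i}$ with sum $x\in P_G$. In interpretation 6, this holds for every limit point of their net liabilities. Such limit points exist because the liabilities are nonpositive and have bounded sum.

Choose $p\in\Delta$ with $\langle p,x\rangle=G(p)$. The inequalities $\langle p,x^i\rangle\le G_i(p)$ must all be tight. Since $C_i(x^i)=0$, this says that $p\in\partial C_i(x^i)$ for every $i$.

*Part (b).* A suitable report exists by Proposition 1(b), and the split does not depend on its choice by Proposition 1(c). Merging does not change $G$, so the last claim follows from Proposition 1(a). ∎

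## B Proofs from Section 5

Let $B(x)=\frac12(\|x\|^2-1)$, whose Hessian is the identity. For a fixed move, call $G$ *null* if its trade $r$ is zero.

Put $g(t)=G(p+tv)$. The formula for $S_G$ and Taylor's theorem give
$$\langle\hat p,r\rangle=\int_0^1(1-t)\,g''(t)\,dt,\qquad-\langle p,r\rangle=\int_0^1t\,g''(t)\,dt. \tag{5}$$
The function $G$ is null exactly when $g''\equiv0$. One direction follows from (5). For the other, if $g$ is affine, then the tangent plane at $p$ touches $G$ at $\hat p$. It is therefore also the tangent plane at $\hat p$.

### B.1 Proof of Theorem 2

Any rule of the form (2) is additive in $G$, and it vanishes exactly when $g''\equiv0$. So it satisfies BB and NN.

For the converse, BB with one LP gives $F=f$. Fix $p\ne\hat p$, and put $\phi(G)=f(G,p,\hat p)$. Then $\phi$ is additive and nonnegative, so it is positively homogeneous. Constants are null, so we can extend $\phi$ to functions of either sign by subtracting a constant. If $\tilde G-G$ is convex, then $\phi(G)\le\phi(\tilde G)$.

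**Claim.** If $g''\le\tilde g''$ on $[0,1]$, then $\phi(G)\le\phi(\tilde G)$.

Let $I=[p,\hat p]$ and $t(x)=\langle x-p,v\rangle/\|v\|^2$. Define
$$D(x)=\|x-p-t(x)v\|^2+(-t(x))_+^3+(t(x)-1)_+^3 .$$
This function is convex and $C^2$, and it vanishes exactly on $I$. Along $I$, its Hessian is twice the projection onto $v^\perp$.

Fix $\varepsilon>0$. Along $I$, the Hessian of $\tilde G+\varepsilon B-G$ is strictly positive in direction $v$. By compactness, for large $L$ the Hessian of $\tilde G+\varepsilon B-G+LD$ is positive definite on $I$. It is then positive definite on a relatively open set $U$ with $I\subset U\subseteq\Delta^\circ$.

Let $c=\max G$. Choose $L'$ so that $G+L'D>c+1$ on the compact set $\Delta\setminus U$. Let $\chi$ be convex, nondecreasing, and $C^2$, equal to zero on $(-\infty,c]$ and with slope one on $[c+1,\infty)$. Put
$$E=LD+\chi(G+L'D).$$
Then $E$ is convex and vanishes on $I$, so it is null.

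The function $\tilde G+\varepsilon B+E-G$ has positive semidefinite Hessian on $U$. Near any point outside $U$, it equals $\tilde G+\varepsilon B+(L+L')D$ plus a constant. So it is convex, and $\phi(G)\le\phi(\tilde G)+\varepsilon\phi(B)$. Letting $\varepsilon\to0$ proves the claim.

By the claim, $\phi(G)$ depends only on $g''$. Every nonnegative $h\in C[0,1]$ occurs as some $g''$. To see this, extend $h$ continuously and nonnegatively to $\mathbb R$, solve $\gamma''=h$ with $\gamma(0)=\gamma'(0)=0$, and take $G_h(x)=\gamma(t(x))$.

So $\phi$ induces a positive linear functional on $C[0,1]$, and the Riesz representation theorem gives (2). NN forces the measure to have full support.

Now suppose that $f$ is a function of $(q,r,p,\hat p)$. The function $G_h$ has $q=0$. Its trade depends only on $\gamma(1)$ and $\gamma'(1)$, and so only on the two integrals in (5). Any two such functions can be made nonpositive by subtracting a common constant.

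Thus $\mu_{p,\hat p}$ annihilates every continuous function for which both integrals vanish, as we see by splitting that function into positive and negative parts. It follows that $d\mu_{p,\hat p}=(a(1-t)+bt)\,dt$. Positivity and full support give $a,b\ge0$ and $a+b>0$, and (5) gives (3). The converse is immediate from (5). ∎

### B.2 Proof of Theorem 3

For $u\in\mathbb R^n$, let $Q_u(x)=\frac12(\langle u,x\rangle^2-\|u\|^2)$. This is a generating function, and it is null exactly when $\langle u,v\rangle=0$. Also $Q_{\lambda u}=\lambda^2Q_u$ and $Q_{u+w}+Q_{u-w}=2Q_u+2Q_w$.

**Lemma 2.** Assume $\alpha$-BB and NN. For each $p\ne\hat p$, there is $m=m(p,\hat p)>0$ such that every generating function $G$ equal to $Q_u$ plus an affine function satisfies
$$\frac{m\langle u,v\rangle^2}{2\alpha}\le f(G,p,\hat p)\le2\alpha\,m\langle u,v\rangle^2 .$$

*Proof.* By $\alpha$-BB, two profiles with the same sum have total LP fees within a factor $\alpha$. The same holds if the sums differ by an affine function, since we may add null affine LPs to both profiles.

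Let $u_0=v/\|v\|^2$ and $m=f(Q_{u_0},p,\hat p)$. Write $u=\lambda u_0+w$, where $\lambda=\langle u,v\rangle$ and $w\perp v$. Then $Q_w$ is null, and
$$Q_u+Q_{\lambda u_0-w}=2\lambda^2Q_{u_0}+2Q_w,\qquad\lambda^2Q_{u_0}+Q_{u+w}=2Q_u+2Q_w .$$

Multiply the first identity by an integer $N$. Up to affine terms, $N$ copies of $G$ together with further LPs then have the same sum as $\lceil2N\lambda^2\rceil$ copies of $Q_{u_0}$ together with a null LP. So $Nf(G,p,\hat p)\le\alpha\lceil2N\lambda^2\rceil m$.

In the same way, the second identity gives $\lfloor N\lambda^2\rfloor m\le2\alpha Nf(G,p,\hat p)$. Now let $N\to\infty$. ∎

*Proof of (i).* Let $c$ be the uniform price. Since $n\ge3$, there are small nonzero orthogonal vectors $v,v'\in T$. Consider the moves from $c-v/2$ to $c+v/2$ and from $c-v'/2$ to $c+v'/2$. Let $m$ and $m'$ be their constants in Lemma 2.

Put $u=v'+\varepsilon v$ with $\varepsilon>0$. Since $\langle u,c\rangle=0$, the LP $Q_u/\langle u,v\rangle$ makes the trade $r=u$ in the first move. Likewise, the LP $Q_u/\langle u,v'\rangle$ makes the trade $u$ in the second.

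Adding $\langle a,\cdot\rangle$ to a generating function shifts its liabilities by $a$. So we may give both LPs the same, sufficiently negative, starting liability. Under (i) they receive the same fee, and Lemma 2 gives
$$m'\|v'\|^2\le4\alpha^2m\,\varepsilon\|v\|^2 .$$
This fails for small $\varepsilon$.

*Proof of (ii).* For each integer $M\ge1$, the market $Q_u+B/M$ has positive definite liquidity. For any move, $\alpha$-BB gives $Mf(B/M)\le F(B)\le\alpha f(B)$, and therefore
$$f(Q_u)\le F(Q_u+B/M)\le\alpha f(Q_u)+\alpha^2f(B)/M .$$
Apply (ii), let $M\to\infty$, and use Lemma 2. With $K'=4\alpha^3K$, we obtain for every $u$ and every path
$$m(p_0,p_N)\langle u,p_N-p_0\rangle^2\le K'\sum_jm(p_{j-1},p_j)\langle u,p_j-p_{j-1}\rangle^2. \tag{6}$$

Let $x,y,z\in\Delta^\circ$ be noncollinear. Choose $u$ orthogonal to $x-z$ but not to $x-y$. Applying (6) to the paths $x,z,y$ and $y,z,x$ gives
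$$m(x,y)\le K'm(z,y),\qquad m(y,x)\le K'm(y,z). \tag{7}$$

Now fix $p\ne\hat p$. Since $n\ge3$, we can choose distinct $z,z'\in\Delta^\circ$ on a different line parallel to $v$. For $p_j=p+jv/N$, two applications of (7) give
$$m(p_{j-1},p_j)\le K'm(z,p_j)\le K'^2m(z,z').$$
Then (6) with $u=v$ yields $m(p,\hat p)\le K'^3m(z,z')/N$ for every $N$. This contradicts $m(p,\hat p)>0$. ∎

### B.3 Proof of Theorem 4

**Upper bound.** The rule has the form (3), and $F\le\beta\|r\|$. Let $\Pi$ be the orthogonal projection onto $T$. Then $\Pi r=Hv$, where $H=\int_0^1\nabla^2G(p+tv)\,dt$.

The largest eigenvalue is a convex function of a symmetric matrix, and the smallest is concave. So $H$ has its spectrum in some interval $[\lambda,\kappa\lambda]$ with $\lambda>0$. From $(H-\lambda I)(\kappa\lambda I-H)\succeq0$ we get
$$(\kappa+1)\lambda\langle v,Hv\rangle\ge\|Hv\|^2+\kappa\lambda^2\|v\|^2\ge2\sqrt\kappa\,\lambda\|v\|\|Hv\|.$$
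Every move therefore satisfies $\beta\|\Pi r\|/K^*(\kappa)\le F\le\beta\|\Pi r\|$. Trades add along a path, so the triangle inequality completes the proof.

**Lower bound.** The case $\kappa=1$ is trivial, so let $\kappa>1$ and $\sigma=\sqrt\kappa$. For $j\in\mathbb Z$, let $o_j\in\{0,1\}$ be the parity of $j$, and put
$$w_j=\big(2\sigma j,\ (\kappa-1)o_j\big)\in\mathbb R^2.$$
The *legs* $[w_j,w_{j+1}]$ form a zigzag. Each has length $\kappa+1$.

**Lemma 3.** For each $\delta\in(0,1)$, there is a smooth $W:\mathbb R^2\to\mathbb R$ with $I\preceq\nabla^2W\preceq\kappa I$ such that:

(a) $\partial_1W(s,0)-\frac{\kappa+1}2s$ is bounded for $s\in\mathbb R$;

(b) on the middle $1-\delta$ fraction of each leg, the second derivative of $W$ in the unit direction of the leg is $2\kappa/(\kappa+1)$.

*Proof.* Write $w_j=y_j+z_j$, where $y_j=(\sigma j,-o_j)$ and $z_j=(\sigma j,\kappa o_j)$. Define the finite convex function
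$$h(z)=\max_{l\in\mathbb Z}\ \langle y_l,z\rangle-\tfrac12\langle y_l,z_l\rangle .$$
At $z=z_j$, the $l$th term equals
$$\tfrac\kappa2\big[j^2-o_j-(j-l)^2+(o_j-o_l)^2\big].$$
This is maximal when $|l-j|\le1$. So the terms $l=j$ and $l=j+1$ are both maximal at $z_j$ and at $z_{j+1}$, and hence on the segment between them. Thus $[y_j,y_{j+1}]\subseteq\partial h(z)$ for every $z\in[z_j,z_{j+1}]$.

Let $e(x)=\min_z\{h(z)+\frac12\|x-z\|^2\}$ be the Moreau envelope of $h$. It is convex, its gradient is 1-Lipschitz, and $\nabla e(y+z)=y$ whenever $y\in\partial h(z)$. Put $W_0=\frac12\|\cdot\|^2+(\kappa-1)e$.

The vectors $y_{j+1}-y_j=(\sigma,\mp1)$ and $z_{j+1}-z_j=(\sigma,\pm\kappa)$ are orthogonal. So $[y_j,y_{j+1}]+[z_j,z_{j+1}]$ is a rectangle whose diagonal is the $j$th leg. On this rectangle $\nabla e$ is affine, so $W_0$ is quadratic there. Moreover,
$$\nabla W_0(w_j)=w_j+(\kappa-1)y_j=\big((\kappa+1)\sigma j,\ 0\big).$$
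The second derivative along a leg is therefore
$$\frac{\langle\nabla W_0(w_{j+1})-\nabla W_0(w_j),\ w_{j+1}-w_j\rangle}{(\kappa+1)^2}=\frac{2\kappa}{\kappa+1}.$$
The values of $\nabla W_0(w_j)$ at even $j$, together with the Lipschitz bound, give (a) for $W_0$.

Finally, let $W$ be a mollification of $W_0$. It satisfies the Hessian bounds and (a). The rectangles are congruent, so a small enough mollification radius preserves (b) on all legs at once. ∎

Now take a rule with BB, NN, and bounded rate that is $K$-split-proof on all $\kappa$-conditioned markets. By Theorem 2, the fee for a move is a product of three factors:

- the rate $\rho(p,\hat p)=\|v\|\,\mu_{p,\hat p}([0,1])$;
- the length $\|v\|$;
- a weighted average, over the segment, of the second derivative of $G$ in the unit direction of the move.

Apply bounded rate to $G=B$, whose scoring rule is Lipschitz. This shows that $\rho^*=\sup\rho$ is finite, and it is positive by NN.

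Fix $\delta\in(0,1)$ and take $W$ from Lemma 3. Choose a move with $\rho(p,\hat p)\ge(1-\delta)\rho^*$, and let $\ell=\|v\|$. Since $n\ge3$, the affine hull of $\Delta$ has orthonormal coordinates $(x_1,x_2,x')$ in which $p=0$ and $\hat p=(\ell,0,0)$. For $\eta>0$ and $\tau\in\mathbb R$, the market
$$G(x)=\eta^2W(x_1/\eta+\tau,\ x_2/\eta)+\tfrac12\|x'\|^2-\text{const}$$
is $\kappa$-conditioned.

By Lemma 3(a), the mean of $\partial_1^2W(s+\tau,0)$ over $\tau\in[0,R]$ tends to $(\kappa+1)/2$ as $R\to\infty$, uniformly in $s$. Averaging (2) over $\tau$, we find for each $\eta$ some $\tau$ with
$$F(G,p,\hat p)\ge(1-\delta)\rho^*\ell\Big(\frac{\kappa+1}2-\delta\Big).$$

Compare this with the path that follows the rescaled zigzag through all whole legs in $0\le x_1\le\ell$. Join it to $p$ and $\hat p$ by steps of length $O(\eta)$. For small $\eta$, the path stays in $\Delta^\circ$. Its legs have total length at most $\ell(\kappa+1)/(2\sigma)$.

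Traverse each leg in three moves, the second of which covers the middle $1-\delta$ fraction. By Lemma 3(b), the middle moves cost at most $2\kappa\rho^*/(\kappa+1)$ per unit length. All other moves cost at most $\kappa\rho^*$ per unit length. The total fee is thus at most
$$\rho^*\ell\,\frac{\kappa+1}{2\sigma}\Big(\frac{2\kappa}{\kappa+1}+\delta\kappa\Big)+O(\eta).$$

Apply $K$-split-proofness, and let $\eta\to0$ and then $\delta\to0$. We obtain $(\kappa+1)/2\le K\sqrt\kappa$, that is, $K\ge K^*(\kappa)$. ∎
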